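\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{url}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\interior}{int}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\flags}{\mathcal{F}}
\newcommand{\pairs}{\mathcal{T}}

\begin{document}

\title{Proper affine actions: a short proof of Smilga's criterion}
\author{Claude}
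\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G \subset \GL(V)$ be a connected semisimple real Lie group. Suppose that the longest element of the restricted Weyl group moves some vector fixed by the centralizer of a Cartan subspace. Smilga proved that $G \ltimes V$ then contains a nonabelian free group that has Zariski-dense linear part and acts properly discontinuously on~$V$. We give a short proof of this theorem in full generality. We attach a linear form on~$V$ to each pair of transverse flags, and use these forms to bound the displacement of a reduced word from below by a telescoping sum.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

An action of a group $\Gamma$ on a finite-dimensional real vector space is \emph{properly discontinuous} if each compact set meets its image under only finitely many elements of~$\Gamma$. The Auslander conjecture~\cite{Aus64} predicts that a group of affine maps acting properly discontinuously with compact quotient is virtually solvable. Milnor~\cite{Mil77} asked whether compactness is needed, and Margulis showed that it is, by making a nonabelian free group act properly on~$\RR^3$. This raises the question of which linear groups occur as the Zariski closure of the linear part of such a free group. For semisimple groups, the existence results came in the following order.
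\begin{itemize}
\item Margulis~\cite{Mar83, Mar87} treated $\SO^+(2,1)$ acting on~$\RR^3$.
\item Abels, Margulis and Soifer~\cite{AMS02} treated $\SO^+(2n+2,2n+1)$ acting on~$\RR^{4n+3}$.
\item Smilga treated the adjoint representation of every noncompact semisimple group~\cite{Smi16}. He then found an algebraic criterion, which he proved sufficient first for the so-called non-swinging representations~\cite{Smi18}, and finally for all representations~\cite{Smi22}.
\end{itemize}
A partial converse appears in~\cite{SmiM}, and \cite{DDGS} surveys the subject.

The only proof of the general criterion that we know of is the original one. It decomposes $V$ into dynamical subspaces, develops quantitative estimates for products of proximal, linear and affine maps, and deduces that a vector-valued Margulis invariant is almost additive. There are also properness criteria for groups with Anosov linear part, due to Goldman, Labourie and Margulis~\cite{GLM09}, Ghosh and Treib~\cite{GT}, Ghosh~\cite{Gho}, and Kassel and Smilga (as stated in~\cite[Section~7]{Sam}). In the forms just cited, they concern particular representations or assume the non-swinging condition.

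Here we prove Smilga's theorem directly, using none of these results. From the theory of semisimple groups we need only the textbook facts listed in the next subsection.

\subsection{Basic notations}
\label{sec:notations}

Let $\rho$ be a representation of a semisimple real Lie group $G$ on a finite-dimensional real vector space~$V$. We adopt the convention of~\cite{Smi22} that $G$ is connected and is identified with its image $\rho(G) \subset \GL(V)$. The representation may be reducible, and $G$ may have compact factors. We fix a norm on~$V$. An element $g$ of the affine group $G \ltimes V$ acts by
\[g(x) = \ell(g)x + g(0),\]
where $\ell(g) \in G$ is its \emph{linear part}.

Choose a Cartan involution, with associated maximal compact subgroup~$K$, a compatible Cartan subspace~$\mathfrak{a}$, and a system $\Sigma^+$ of positive restricted roots. We write:
\begin{itemize}
\item $A := \exp \mathfrak{a}$, $L := Z_G(A)$ and $M := Z_K(A)$;
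\item $\mathfrak{n}^\pm$ for the sum of the restricted root spaces of $\pm\Sigma^+$, $N^\pm := \exp \mathfrak{n}^\pm$, and $P^\pm := LN^\pm = N^\pm L$;
\item $\tilde{w}_0 \in N_G(A)$ for a representative of the longest element $w_0$ of the restricted Weyl group $N_G(A)/L$.
\end{itemize}
We use the following standard facts; see~\cite[Chapters VI and~VII]{Kna96}.
\begin{enumerate}[label=(S\arabic*)]
\item \label{itm:L} We have $L = MA$, and $M$ is compact. The action of $A$ on $V$ is simultaneously diagonalizable. The maps $\exp\colon \mathfrak{n}^\pm \to N^\pm$ are diffeomorphisms.
\item \label{itm:w0} The element $\tilde{w}_0$ normalizes~$L$, conjugates $N^\pm$ to~$N^\mp$, and has its square in~$L$.
\item \label{itm:bruhat} (Open Bruhat cell.) Multiplication $N^- \times P^+ \to G$ is a diffeomorphism onto a dense open subset of~$G$.
\end{enumerate}

\subsection{Statement of main result}

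\begin{mainthm}[Smilga~\cite{Smi22}]
Assume that some vector $v \in V$ satisfies:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $lv = v$ for all $l \in L$;
\item $\tilde{w}_0 v \neq v$.
\end{enumerate}
Then $G \ltimes V$ has a nonabelian free subgroup $\Gamma$ that acts properly discontinuously on~$V$ and whose linear part $\ell(\Gamma)$ is Zariski-dense in~$G$.
\end{mainthm}

The proof also gives a constant $c > 0$ such that
\begin{equation}
\label{eq:growth}
\|x\| + \|g(x)\| \geq c\,|g| \qquad \text{for all } x \in V \text{ and } g \in \Gamma,
\end{equation}
where $|g|$ is the word length in a free basis of~$\Gamma$. This inequality survives small perturbations of the basis in $G \ltimes V$.

\subsection{Strategy of the proof}

The pairs of transverse flags of $G$ form the homogeneous space $G/L$. An $L$-invariant linear form on~$V$ therefore gives a continuous equivariant family of linear forms indexed by these pairs.

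Suppose that the linear parts of the generators play ping-pong on the flag variety. Cut a reduced word at any place. The part to the right of the cut and the inverse of the part to the left then produce two transverse flags, and this pair stays in a fixed compact set. So each cut carries a linear form of bounded norm, and the linear part of each letter takes the form on one side of it to the form on the other side. When we apply the word to a point one letter at a time and evaluate these forms, only the translation parts of the letters change the value. The hypothesis on $w_0$ lets us make every change greater than~$\frac12$, for the generators and for their inverses alike. Adding up gives~\eqref{eq:growth}. The conditions on the generators are open, so a perturbation makes the linear part Zariski-dense.

Several ingredients come from earlier work.
\begin{itemize}
\item The generators are those of Margulis and Smilga: strongly contracting linear maps in general position, composed with translations along their neutral vectors. Ping-pong on flags goes back to Tits~\cite{Tit72} and Benoist~\cite{Ben97}.
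\item Pairing the translation part with an equivariant neutral vector along an orbit is the idea behind Labourie's diffused Margulis invariant~\cite{Lab01, GLM09}. Our sum is a discrete version of that integral. Neutral maps on pairs of flags, and a relative of Lemma~\ref{lem:neutral}(ii), appear in~\cite[Section~3.1]{Gho}. The counterpart of that statement in~\cite{Smi22} is the compatibility of ``canonical identifications'' with projections.
\item Sums of positive local contributions are used for strip deformations in~\cite{DGK16, ZK, BZK}, where the linear part lies in $\SO(2n,2n-1)$.
\end{itemize}
The simplification comes from following a single invariant \emph{linear form} along an \emph{arbitrary} orbit. We never look for the axis of a word, and we never estimate how the word acts on the kernel of the form. In particular, swinging representations need no separate treatment.

\subsection{Plan of the paper}

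Section~\ref{sec:prelim} contains standard material on flags and on Zariski density. Section~\ref{sec:neutral} introduces the equivariant vectors and forms. Section~\ref{sec:words} proves the displacement estimate. Section~\ref{sec:construction} constructs the generators and completes the proof.

\section{Preliminaries}
\label{sec:prelim}

Nothing in this section is new, and the hypothesis of the Main Theorem is not used in it.

\subsection{Transverse flags}
\label{sec:flags}

Let $\flags := G/P^+$ be the flag variety, with base points $y^+ := P^+$ and $y^- := \tilde{w}_0 P^+$. By~\ref{itm:w0}, the stabilizer of $y^\pm$ is~$P^\pm$, and $\tilde{w}_0$ exchanges $y^+$ and~$y^-$.

\begin{definition}
Two flags $y, z \in \flags$ are \emph{transverse} if $(y,z)$ belongs to the orbit
\[\pairs := G \cdot (y^+, y^-) \subset \flags \times \flags.\]
\end{definition}

This relation is symmetric, because of~$\tilde{w}_0$. The set of flags transverse to $y^\mp$ is $P^\mp y^\pm = N^\mp y^\pm$. By \ref{itm:bruhat} and~\ref{itm:w0}, this set is open and dense in~$\flags$, and $n \mapsto n y^\pm$ identifies it homeomorphically with~$N^\mp$. Hence the flags transverse to any given flag form a dense open set.

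The set $\pairs$ is open, since $(\phi y^+, \psi y^-) \in \pairs$ if and only if $\psi^{-1}\phi \in N^- P^+$. The stabilizer of $(y^+,y^-)$ is $P^+ \cap P^-$, which equals $L$ by~\ref{itm:bruhat}. So the orbit map induces a homeomorphism $G/L \to \pairs$.

Fix $X \in \mathfrak{a}$ on which all positive restricted roots are positive, and set $a^t := \exp(tX)$. As $t \to +\infty$, the operator $\Ad(a^{\pm t})$ tends to $0$ on~$\mathfrak{n}^\mp$. Thus
\begin{equation}
\label{eq:conjugation}
a^{\pm t}\, n\, a^{\mp t} \longrightarrow 1 \qquad \text{uniformly for $n$ in compact subsets of } N^\mp.
\end{equation}
Since $a^{\pm t} n y^\pm = (a^{\pm t} n a^{\mp t})\, y^\pm$, it follows that
\begin{equation}
\label{eq:contraction}
a^{\pm t} y \longrightarrow y^\pm \qquad \text{uniformly on compact sets of flags $y$ transverse to } y^\mp.
\end{equation}

\subsection{Zariski-dense subgroups}

Let $d$ be the dimension of the Zariski closure $\overline{G}$ of $G$ in~$\GL(V)$. Recall that a Zariski-closed subgroup of $\GL(V)$ is a Lie group with finitely many connected components.

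\begin{lemma}
\label{lem:dense}
Let $k \geq d$, and let $O_1, \ldots, O_k$ be nonempty open subsets of~$G$. Then there are elements $\gamma_j \in O_j$ that generate a Zariski-dense subgroup of~$G$.
\end{lemma}

\begin{proof}
We choose the $\gamma_j$ one at a time. Write $H_j$ for the Zariski closure of $\langle \gamma_1, \ldots, \gamma_j \rangle$, with $H_0 = \{1\}$. If $G \subset H_j$, the remaining choices are arbitrary.

Otherwise, take a polynomial $q$ on $\End(V)$ that vanishes on $H_j$ but not on all of~$G$. As $G$ is connected, a nonzero real-analytic function on $G$ has a nowhere dense zero set. This applies to~$q$. It then applies to $\gamma \mapsto q(\gamma^m)$ for every $m \geq 1$, because the $m$-th powers fill a neighborhood of the identity. By Baire's theorem, some $\gamma_{j+1} \in O_{j+1}$ has no positive power in~$H_j$. Then $H_j$ has infinite index in~$H_{j+1}$, so $\dim H_{j+1} > \dim H_j$.

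After $k$ steps, either $G \subset H_k$ or $\dim H_k \geq d$. In the second case $H_k$ is an open subgroup of~$\overline{G}$, so it again contains the connected group~$G$.
\end{proof}

\section{Neutral vectors and neutral forms}
\label{sec:neutral}

From now on we assume the hypothesis of the Main Theorem. By~\ref{itm:w0}, the nonzero vector $v - \tilde{w}_0 v$ is fixed by $L$ and is sent to its opposite by~$\tilde{w}_0$. Replacing $v$ by this vector, we may assume that
\[v \neq 0, \qquad lv = v \ \text{ for all } l \in L, \qquad \tilde{w}_0 v = -v.\]

We also fix an $L$-invariant linear form $f$ on $V$ with $f(v) = 1$. To obtain one, use~\ref{itm:L}. Since $A$ is diagonalizable and fixes~$v$, some $A$-invariant form takes the value $1$ on~$v$. Now average this form over the compact group~$M$, which commutes with $A$ and fixes~$v$.

\begin{definition}
For a transverse pair $(y,z) = \phi \cdot (y^+, y^-)$, where $\phi \in G$, the \emph{neutral vector} and the \emph{neutral form} of $(y,z)$ are
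\[v_{y,z} := \phi v \in V \qquad\text{and}\qquad f_{y,z} := f \circ \phi^{-1} \in V^*.\]
\end{definition}

Both depend only on the coset~$\phi L$, so they are well-defined continuous functions on~$\pairs$. They are equivariant: for all $\gamma \in G$,
\begin{equation}
\label{eq:equivariance}
v_{\gamma y, \gamma z} = \gamma\, v_{y,z} \qquad\text{and}\qquad f_{\gamma y, \gamma z} \circ \gamma = f_{y,z}.
\end{equation}

\begin{lemma}
\label{lem:neutral}
Let $z$ and $z'$ be two flags transverse to a flag~$y$. Then:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $v_{z,y} = -v_{y,z}$;
\item $f_{y,z'}(v_{y,z}) = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $(y,z) = \phi \cdot (y^+,y^-)$, then $(z,y) = \phi\tilde{w}_0 \cdot (y^+,y^-)$, and $\phi \tilde{w}_0 v = -\phi v$.

(ii) By~\eqref{eq:equivariance} we may assume that $(y,z') = (y^+,y^-)$. Then $(y,z) = n \cdot (y^+,y^-)$ for some $n \in N^+$, and the number to compute is $f(nv)$. Since $f$ and $v$ are $A$-invariant, \eqref{eq:conjugation} gives
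\[f(nv) = f(a^{-t} n a^{t} v) \xrightarrow[t \to +\infty]{} f(v) = 1. \qedhere\]
\end{proof}

\begin{example}
Let $G = \SL_3(\RR)$ act on $S^3\RR^3$; this is the simplest swinging example in~\cite{Smi22}. A transverse pair of flags has an adapted basis $(e_1,e_2,e_3)$ of determinant~$1$. Its neutral vector is the monomial $e_1e_2e_3$, and its neutral form is the coefficient of that monomial. Exchanging the flags gives the basis $(e_3,e_2,-e_1)$, which explains~(i). Statement~(ii) says that the coefficient of $e_1e_2e_3$ in $e_1(e_2 + r e_1)(e_3 + s e_2 + u e_1)$ is~$1$.
\end{example}

\section{Displacement of words}
\label{sec:words}

This section contains the one estimate of the paper. Fix $k \geq 2$ and let $I := \{\pm 1, \ldots, \pm k\}$. Given $g_1, \ldots, g_k \in G \ltimes V$, we write $g_{-i} := g_i^{-1}$. A word $g_{i_1} \cdots g_{i_l}$ with indices in $I$ is \emph{reduced} if $i_{m+1} \neq -i_m$ for $1 \leq m < l$.

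\begin{proposition}
\label{prop:words}
Let $(U_i)_{i \in I}$ be nonempty compact subsets of $\flags$ such that $U_i \times U_j \subset \pairs$ whenever $i \neq j$. Let $g_1, \ldots, g_k \in G \ltimes V$, and assume that for every $i \in I$:
\begin{enumerate}[label=\textnormal{(H\arabic*)}]
\item \label{itm:pingpong} $\ell(g_i)\, U_j \subset \interior U_i$ for all $j \neq -i$;
\item \label{itm:positive} $f_{y,z}\big(g_i(0)\big) > \frac12$ for all $j \neq i$ and all $(y,z) \in U_i \times U_j$.
\end{enumerate}
Then there is a constant $C > 0$ such that every reduced word $g$ of length $l \geq 1$ satisfies
\begin{equation}
\label{eq:displacement}
\|x\| + \|g(x)\| \geq \frac{l}{2C} \qquad \text{for all } x \in V.
\end{equation}
In particular, $g_1, \ldots, g_k$ freely generate a group that acts properly discontinuously on~$V$.
\end{proposition}

\begin{proof}
Let $C$ be the maximum of the operator norm $\|f_{y,z}\|$ on the compact set $\bigcup_{i \neq j} U_i \times U_j$.

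Let $g = g_{i_1} \cdots g_{i_l}$ be reduced. Put $i_0 := i_1$ and $i_{l+1} := i_l$, so that $i_{m+1} \neq -i_m$ for all $0 \leq m \leq l$. Pick any flags $y_l \in U_{i_{l+1}}$ and $z_0 \in U_{-i_0}$, and define the remaining flags $y_m$ and $z_m$ by
\begin{equation}
\label{eq:flag_sequence}
y_{m-1} = \ell(g_{i_m})\, y_m, \qquad z_m = \ell(g_{-i_m})\, z_{m-1} \qquad (1 \leq m \leq l).
\end{equation}
Using~\ref{itm:pingpong}, with descending induction for $y_m$ and ascending induction for~$z_m$, we find
\begin{equation}
\label{eq:location}
(y_m, z_m) \in U_{i_{m+1}} \times U_{-i_m} \qquad (0 \leq m \leq l).
\end{equation}
The two indices on the right are distinct. So the form $f_m := f_{y_m,z_m}$ is defined and has norm at most~$C$. By~\eqref{eq:flag_sequence}, the map $\ell(g_{i_m})$ sends $(y_m,z_m)$ to $(y_{m-1},z_{m-1})$, so \eqref{eq:equivariance} gives
\[f_{m-1} \circ \ell(g_{i_m}) = f_m.\]

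Now let $x \in V$. Set $x_l := x$ and $x_{m-1} := g_{i_m}(x_m)$, so that $x_0 = g(x)$. For $1 \leq m \leq l$ we have
\[f_{m-1}(x_{m-1}) = f_{m-1}\big(\ell(g_{i_m})\,x_m + g_{i_m}(0)\big) = f_m(x_m) + f_{m-1}\big(g_{i_m}(0)\big).\]
The last term exceeds $\frac12$, by \ref{itm:positive} and by \eqref{eq:location} for the index $m-1$. Summing over~$m$, we obtain
\[\frac{l}{2} \;<\; f_0\big(g(x)\big) - f_l(x) \;\leq\; C \big( \|g(x)\| + \|x\| \big),\]
which proves~\eqref{eq:displacement}.

Taking $x = 0$ shows that no nonempty reduced word is the identity, so the $g_i$ are free generators. If a ball of radius $R$ centered at $0$ meets its image under~$g$, then $l \leq 4CR$. Only finitely many words satisfy this bound, so the action is properly discontinuous.
\end{proof}

\section{Construction of the group}
\label{sec:construction}

It remains to find generators that satisfy \ref{itm:pingpong} and~\ref{itm:positive} and whose linear parts generate a Zariski-dense subgroup.

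\begin{proof}[Proof of Main Theorem]
Fix $k \geq \max(2,d)$. We make four choices in turn.
\begin{itemize}
\item \emph{The translation parts.} Choose pairwise transverse flags $(p_i)_{i \in I}$. They can be picked one at a time, since the flags transverse to a given flag form a dense open set. Let $v_i := v_{p_i, p_{-i}}$. By Lemma~\ref{lem:neutral},
\[v_{-i} = -v_i \qquad\text{and}\qquad f_{p_i,p_j}(v_i) = 1 \quad \text{for all } j \neq i.\]

\item \emph{The ping-pong sets.} The set $\pairs$ is open and the neutral form is continuous on it. So we may choose compact neighborhoods $U_i$ of the flags $p_i$ such that, for all $i \neq j$,
\begin{equation}
\label{eq:choice_of_U}
U_i \times U_j \subset \pairs \qquad\text{and}\qquad f_{y,z}(v_i) > \tfrac12 \quad \text{for all } (y,z) \in U_i \times U_j.
\end{equation}

\item \emph{The linear parts.} For $1 \leq i \leq k$, choose $\phi_i \in G$ sending $(y^+,y^-)$ to $(p_i,p_{-i})$, and set
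\[\gamma_i := \phi_i\, a^t\, \phi_i^{-1}, \qquad g_i(x) := \gamma_i x + v_i.\]
The map $\gamma_i$ fixes $v_i = \phi_i v$, so $g_{-i}(0) = -\gamma_i^{-1} v_i = -v_i = v_{-i}$. Thus $g_i(0) = v_i$ for \emph{every} $i \in I$, and \ref{itm:positive} follows from~\eqref{eq:choice_of_U}, whatever the value of~$t$.

For $i \in I$ and $j \neq -i$, the compact set $U_j$ consists of flags transverse to~$p_{-i}$. By~\eqref{eq:contraction}, conjugated by~$\phi_{|i|}$, the maps $\ell(g_i)$ converge uniformly on $U_j$ to the point $p_i \in \interior U_i$ as $t \to +\infty$. We fix $t$ large enough for \ref{itm:pingpong} to hold.

\item \emph{The perturbation.} Keep the sets $U_i$ and the vectors $v_1, \ldots, v_k$ fixed. Since the $U_i$ are compact, \ref{itm:pingpong} and~\ref{itm:positive} are open conditions on $(g_1, \ldots, g_k)$. They therefore hold for the maps $g_i' \colon x \mapsto \gamma_i' x + v_i$ whenever each $\gamma_i'$ lies in a small enough open neighborhood $O_i$ of $\gamma_i$ in~$G$. By Lemma~\ref{lem:dense}, we may choose the $\gamma_i' \in O_i$ so that they generate a Zariski-dense subgroup of~$G$.
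\end{itemize}
Let $\Gamma := \langle g_1', \ldots, g_k' \rangle$. Its linear part is Zariski-dense in~$G$. By Proposition~\ref{prop:words}, it is free of rank $k \geq 2$ and acts properly discontinuously on~$V$.
\end{proof}

The inequality~\eqref{eq:growth} is~\eqref{eq:displacement} with $c = 1/(2C)$. It survives small perturbations of the generators because \ref{itm:pingpong} and~\ref{itm:positive} are open and $C$ does not depend on the generators.

\begin{remark}
The Main Theorem does not prescribe the rank of~$\Gamma$, but every finite rank $k \geq 2$ can be obtained, as in~\cite{Smi22}. Indeed, in characteristic zero, a Zariski-dense subgroup of a nontrivial connected semisimple algebraic group contains two elements that generate a Zariski-dense subgroup~\cite[Theorem~3]{Tit72}. Lifting two such elements of $\ell(\Gamma)$ to $\Gamma$ gives an example of rank~$2$. Its subgroups of index $k-1$ are examples of rank~$k$.
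\end{remark}

\end{document}
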